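\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Young symmetrizers and representation stability\\ for pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Church and Farb that $H^i(P_n;\Q)$ is uniformly representation stable for $n\geq 4i$. It uses only that $H^*(P_n;\Q)$ is generated by the standard classes of degree one, and that the multiplicity of an irreducible representation is the rank of a Young symmetrizer. It also gives explicit isomorphisms between the multiplicity spaces. A short supplement recovers the range $n\geq 3i+1$ of Hersh and Reiner.
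\end{abstract}

\section{Introduction}

In this paper we give a short proof of the central theorem of Church--Farb \cite[Theorem~4.1]{CF}, with its full stable range. We first recall the setting.

\para{Pure braid groups}
Let $X_n\subset\C^n$ be the space of points with pairwise distinct coordinates. It is a classifying space for the pure braid group $P_n$. Permuting the coordinates makes $H^i(P_n;\Q)=H^i(X_n;\Q)$ a representation of $S_n$, and forgetting the last coordinate gives an $S_n$--equivariant map
\[\phi_n\colon H^i(P_n;\Q)\to H^i(P_{n+1};\Q).\]
The theorem says that for large $n$, the irreducible constituents of the target are obtained from those of the source by adding one box to the first row of each Young diagram. The precise definition is recalled in \S\ref{section:def}.

\bigskip\noindent
\textbf{Theorem~\ref{thm:main}} (Church--Farb).
{\it For every $i\geq 0$, the sequence $\{H^i(P_n;\Q)\}$ is uniformly representation stable, with stable range $n\geq 4i$.}

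\para{A motivating example}
The space $H^1(P_n;\Q)$ has a basis $\{w_{jk}\}$ indexed by unordered pairs, and its invariants are spanned by $v_n=\sum_{j<k\leq n}w_{jk}$. As Church and Farb point out, $\phi_n(v_n)$ is not $S_{n+1}$--invariant, so $\phi_n$ does not itself match up the trivial summands. A sum of transpositions repairs this:
\[\Big(1+\sum_{j=1}^n\,(j\ \,n{+}1)\Big)\phi_n(v_n)=(n-1)\,v_{n+1}.\]

The same repair works for every irreducible representation, if we sum only over the labels $j$ in the first row of a tableau. The resulting map goes from the image of one Young symmetrizer to the image of the next. It is injective for all $n$, because a point can be added to a configuration far away from the others. It is surjective for $n\geq 4i$ by the pigeonhole principle: a product of $i$ classes $w_{jk}$ then involves fewer than half of the $n+1$ labels, and hence fewer than half of the labels in some column.

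\para{Earlier proofs}
The proof in \cite{CF} uses work of Orlik--Solomon \cite{OS} and Lehrer--Solomon \cite{LS} to write $H^i(P_n;\Q)$ as a sum of induced representations. It then applies a theorem of Hemmer \cite{He}, which rests on Pieri's rule. The shortest earlier proof known to us is that of Church--Ellenberg--Farb \cite[\S4.1, \S6.4]{CEF}. There the decomposition into induced representations comes from the classification of FI$\sharp$--modules, and the multiplicities are again compared by Pieri's rule. Hersh--Reiner \cite[Theorem~1.1]{HR} combine these two steps with an analysis of plethysms to obtain the optimal range $n\geq 3i+1$.

Our proof of Theorem~\ref{thm:main} omits both steps. We never decompose the cohomology, and we need neither a basis for it nor the relations among its generators. We use no Pieri rule, branching rule or character formula. The only representation theory required is Young's construction of the irreducibles. The argument also reproves Hemmer's theorem and the monotonicity theorem of Church \cite[Theorem~2.8]{Ch}; see Remark~\ref{remark:general}.

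\para{Historical notes}
The ingredients are old; what we believe to be new is their combination into a direct proof. Our sum of transpositions is a transfer, and proving injectivity by composing a transfer with a stabilization map goes back at least to Dold \cite{Do}. The retraction that we use is part of the FI$\sharp$--structure of \cite{CEF}. Killing a vector by finding two interchangeable labels in one column is a classical device \cite[\S4.2]{FH}, used extensively by Raicu \cite{Ra}. We also recall, though only from memory, that Hersh--Sundaram \cite{HS} apply Young symmetrizers to explicit bases in order to bound stable ranges for rank-selected homology. Closest in spirit is Church's proof of monotonicity \cite{Ch}, which works with the explicit construction of the irreducibles, together with Pieri's rule.

\section{Representation stability}

All representations are finite-dimensional and over $\Q$, and $n\geq 1$ throughout.

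\subsection{Young symmetrizers}

Let $\nu$ be a partition of $n$. A \emph{tableau} $T$ of shape $\nu$ is a bijective labeling of the boxes of its Young diagram by $1,\ldots,n$. Define elements of $\Q S_n$ by
\[a_T=\sum_{\sigma\text{ preserving each row}}\sigma,\qquad
b_T=\sum_{\sigma\text{ preserving each column}}\sgn(\sigma)\,\sigma,\qquad
y_T=a_Tb_T.\]
Young's construction \cite[Theorem~4.3]{FH} states that a nonzero multiple of $y_T$ is idempotent, and that $\Q S_n\,y_T$ is the absolutely irreducible representation $V_\nu$ attached to $\nu$. Every irreducible representation arises from exactly one $\nu$. Since $\Hom_{S_n}(\Q S_n\,e,V)\approx eV$ for any idempotent $e$, we have for every representation $V$:
\begin{equation}\label{eq:young}
\text{the multiplicity of $V_\nu$ in $V$ equals }\dim y_TV.
\end{equation}

\subsection{The definition of stability}\label{section:def}

For a partition $\lambda$ and $n\geq|\lambda|+\lambda_1$, write $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$. For smaller $n$ we leave $\lambda[n]$ undefined. Given representations $V_n$ of $S_n$, let $c_{\lambda,n}$ be the multiplicity of $V_{\lambda[n]}$ in $V_n$, with $c_{\lambda,n}=0$ when $\lambda[n]$ is undefined.

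\begin{definition}[{\cite[\S2.3]{CF}}]
A sequence $\{V_n\}$ with $S_n$--equivariant maps $\phi_n\colon V_n\to V_{n+1}$ is \emph{uniformly representation stable with stable range $n\geq N$} if the following hold for all $n\geq N$.
\begin{enumerate}
\item[I.] \textbf{Injectivity:} $\phi_n$ is injective.
\item[II.] \textbf{Surjectivity:} the $S_{n+1}$--translates of $\phi_n(V_n)$ span $V_{n+1}$.
\item[III.] \textbf{Multiplicities:} $c_{\lambda,n}=c_{\lambda,n+1}$ for every partition $\lambda$.
\end{enumerate}
\end{definition}

\section{Cohomology of pure braid groups}\label{section:main}

Fix $i\geq 0$, and from now on write $V_n=H^i(P_n;\Q)=H^i(X_n;\Q)$.

\begin{theorem}\label{thm:main}
The sequence $\{V_n\}$ is uniformly representation stable, with stable range $n\geq 4i$.
\end{theorem}

\subsection{Monomials}

Let $w_{jk}=w_{kj}\in H^1(X_n;\Q)$ be the pullback of the standard generator of $H^1(\C^\times;\Q)$ under $z\mapsto z_j-z_k$. Then $\sigma w_{jk}=w_{\sigma(j)\sigma(k)}$ for $\sigma\in S_n$, and forgetting the last coordinate pulls $w_{jk}$ back to $w_{jk}$. Arnol'd \cite{Ar1} proved that these classes generate the algebra $H^*(X_n;\Q)$. (This follows by induction from the Leray--Hirsch theorem, since $1,w_{1,n+1},\ldots,w_{n,n+1}$ restrict to a basis for the cohomology of each fiber of the bundle $X_{n+1}\to X_n$.)

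Thus $V_n$ is spanned by the \emph{monomials} $m=w_{j_1k_1}\cdots w_{j_ik_i}$. We say that the expression $m$ \emph{uses} the labels that occur as its subscripts, and \emph{omits} the others. A monomial uses at most $2i$ labels, and it is fixed by the transposition of any two labels that it omits.

The projection $X_{n+1}\to X_n$ has a section, given by $z_{n+1}=1+\sum_{j\leq n}|z_j|$. It induces a map $\rho\colon V_{n+1}\to V_n$ with $\rho\phi_n=\mathrm{id}$. We therefore identify $V_n$ with the span of the monomials in $V_{n+1}$ that omit $n+1$. Along the section, $z_{n+1}-z_j$ stays in the right half-plane, so $w_{j,n+1}$ pulls back to zero. Hence
\begin{equation}\label{eq:rho}
\rho(m)=m\ \text{ if $m$ omits $n+1$},\qquad \rho(m)=0\ \text{ if $m$ uses $n+1$}.
\end{equation}

\subsection{Proof of stability}

\begin{lemma}\label{lemma:inj}
For any $R\subset\{1,\ldots,n\}$, the element $s_R=1+\sum_{j\in R}(j\ \,n{+}1)$ of $\Q S_{n+1}$ defines an injective map $V_n\to V_{n+1}$.
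\end{lemma}

\begin{proof}
Let $m$ be a monomial in $V_n$. If $m$ omits $j$ then $(j\ \,n{+}1)m=m$, and otherwise $(j\ \,n{+}1)m$ uses $n+1$. By \eqref{eq:rho},
\[\rho(s_Rm)=\big(1+\#\{j\in R: m\text{ omits }j\}\big)\,m.\]
So $V_n$ is spanned by eigenvectors of $\rho s_R$ with positive eigenvalues, and $\rho s_R$ is invertible.
\end{proof}

\begin{lemma}\label{lemma:column}
Let $n\geq 4i$, let $T'$ be a tableau with $n+1$ boxes, and let $m$ be a monomial in $V_{n+1}$. Then either $b_{T'}m=0$, or $m$ omits a label that is alone in its column.
\end{lemma}

\begin{proof}
Since $2i<(n+1)/2$, there is a column in which $m$ omits more than half of the labels. If this column has one box, we are done. Otherwise $m$ omits two labels $j,k$ in it, and $b_{T'}m=b_{T'}(j\ k)m=-b_{T'}m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\geq 4i$. Condition I holds because $\rho\phi_n=\mathrm{id}$. Since $n+1>2i$, each monomial in $V_{n+1}$ omits some label, and so has a translate in $V_n$. This gives Condition II. For Condition III, fix $\lambda$.

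Suppose first that $\lambda[n]$ is undefined; we must show that $c_{\lambda,n+1}=0$. We may assume that $\lambda[n+1]$ is defined, and then its first two rows have the same length. In a tableau $T'$ of this shape no label is alone in its column, so $b_{T'}V_{n+1}=0$ by Lemma~\ref{lemma:column}. Hence $c_{\lambda,n+1}=0$ by \eqref{eq:young}.

Now let $T$ be a tableau of shape $\lambda[n]$, and let $R$ be the set of labels in its first row. Form $T'$ by appending a box labeled $n+1$ to that row. The new box is alone in its column, so $b_{T'}=b_T$. The terms of $s_R$ represent the left cosets of the row group of $T$ in that of $T'$, so $a_{T'}=s_Ra_T$. Thus $y_{T'}=s_Ry_T$, and by Lemma~\ref{lemma:inj} we have an isomorphism
\begin{equation}\label{eq:iso}
s_R\colon\ y_TV_n\ \xrightarrow{\ \approx\ }\ y_{T'}V_n\ \subset\ y_{T'}V_{n+1}.
\end{equation}

By \eqref{eq:young}, it remains to show that the inclusion in \eqref{eq:iso} is an equality. Let $m$ be a monomial in $V_{n+1}$ with $y_{T'}m\neq 0$. By Lemma~\ref{lemma:column}, $m$ omits a label $j$ that is alone in its column. Let $\tau=(j\ \,n{+}1)$, or $\tau=1$ if $j=n+1$. Both $j$ and $n+1$ are alone in their columns, and so lie in the first row. Therefore $\tau$ commutes with $b_{T'}$ and satisfies $a_{T'}\tau=a_{T'}$, which gives $y_{T'}\tau=y_{T'}$. Since $\tau m$ omits $n+1$, we conclude that
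\[y_{T'}m=y_{T'}(\tau m)\in y_{T'}V_n.\qedhere\]
\end{proof}

\begin{remark}\label{remark:general}
Let $U$ be a representation of a subgroup $H<S_k$. The representation $\Ind_{H\times S_{n-k}}^{S_n}(U\boxtimes\Q)$ is spanned by tensors $f\otimes u$, where $u\in U$ and $f$ is an injection $\{1,\ldots,k\}\to\{1,\ldots,n\}$. Call these the monomials, say that $f\otimes u$ uses the labels in the image of $f$, and define $\rho$ by \eqref{eq:rho}. The proof above then applies with $k$ in place of $2i$. It gives Hemmer's theorem \cite{He} that this sequence is uniformly representation stable for $n\geq 2k$.

In either setting, \eqref{eq:iso} requires no bound on $n$. For any subrepresentation $W\subset V_n$, it embeds $y_TW$ in $y_{T'}W'$, where $W'$ is the $S_{n+1}$--span of $W$. So $V_{\lambda[n+1]}$ occurs in $W'$ at least as often as $V_{\lambda[n]}$ occurs in $W$. This is monotonicity in the sense of \cite{Ch}.
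\end{remark}

\section{The sharp stable range}

The proof of Theorem~\ref{thm:main} is complete, and does not depend on this section. Here we show that a little more work gives the range of Hersh--Reiner. They also prove that this range is optimal for $i\geq 1$, which we do not reprove.

\begin{theorem}[Hersh--Reiner]\label{thm:sharp}
The sequence $\{V_n\}$ is uniformly representation stable, with stable range $n\geq 3i+1$.
\end{theorem}

The count below is a version of the bound ``weight plus stability degree'' of \cite[Proposition~3.3.3]{CEF}; see also Borisov \cite{Bo}, who compares multiplicities with dimensions of invariants. We need two further classical facts.

The first is Arnol'd's theorem \cite{Ar2} that the rational cohomology of the braid group $B_k$ vanishes in degrees $d\geq 2$. Equivalently, $H^d(X_k;\Q)^{S_k}=0$ for $d\geq2$.

The second is the branching rule \cite[\S4.3]{FH}: the restriction of $V_\nu$ to the next smaller symmetric group is the sum of the $V_\mu$ over all $\mu$ obtained by removing one box from $\nu$. It shows that $f(\nu,r)=\dim (V_\nu)^{S_r}$ is the number of ways to build $\nu$ from the one-row diagram $(r)$ by adding one box at a time, through Young diagrams. In particular $f(\nu,r)>0$ if $\nu_1\geq r$. Lengthening the first row of every diagram in such a chain shows that
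\begin{equation}\label{eq:chains}
f(\lambda[n],r)\leq f(\lambda[n+1],r+1).
\end{equation}

For a set $R$ of labels, let $a_R$ be the sum of all permutations of $R$.

\begin{lemma}\label{lemma:row}
If $|R|\geq i+2$ and the monomial $m$ uses every label in $R$, then $a_Rm=0$.
\end{lemma}

\begin{proof}
Regard $m$ as a graph with $i$ edges on the labels that it uses. A component with $e$ edges has at most $e+1$ vertices, so it has at most $e$ vertices in $R$ unless it lies entirely in $R$. Since $|R|\geq i+2$, at least two components lie entirely in $R$. Let $K$ be the set of vertices of two such components. Then $m=\pm m_1m_2$, where $m_1$ has degree at least $2$ and uses only labels in $K$, and $m_2$ omits all of $K$. The class $a_Km_1$ is pulled back from an invariant class on $X_{|K|}$, so it vanishes by Arnol'd's theorem. Hence $a_Km=\pm(a_Km_1)m_2=0$. Finally, $a_R$ is a left multiple of $a_K$.
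\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $n\geq 3i+1$. Conditions I and II hold as before, and \eqref{eq:iso} gives $c_{\lambda,n}\leq c_{\lambda,n+1}$ for all $\lambda$.

Put $r=n-2i\geq i+1$, $R=\{1,\ldots,r\}$ and $R'=R\cup\{n+1\}$. By Lemma~\ref{lemma:row}, a monomial in $V_{n+1}$ that is not killed by $a_{R'}$ omits a label of $R'$, and so is carried into $V_n$ by a permutation of $R'$. Therefore
\[a_{R'}V_{n+1}=a_{R'}V_n=s_R(a_RV_n),\]
and $\dim a_{R'}V_{n+1}\leq\dim a_RV_n$. These are the spaces of invariants for a conjugate of $S_{r+1}$ and for $S_r$ respectively. Decomposing into irreducibles and applying \eqref{eq:chains}, we find
\[\sum_\lambda\,(c_{\lambda,n+1}-c_{\lambda,n})\,f(\lambda[n+1],r+1)\leq 0,\]
where the sum is over those $\lambda$ for which $\lambda[n+1]$ is defined. Every term is nonnegative, so every term is zero.

It now suffices to show that $f(\lambda[n+1],r+1)>0$ whenever $c_{\lambda,n+1}\neq 0$. In that case $b_{T'}m\neq 0$ for some monomial $m$ and some tableau $T'$ of shape $\lambda[n+1]$. As in Lemma~\ref{lemma:column}, $m$ omits at most one label from each column. It omits at least $n+1-2i=r+1$ labels, so $T'$ has at least $r+1$ columns, as required.
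\end{proof}

\small
\begin{thebibliography}{CEF}

\bibitem[Ar1]{Ar1} V.\,I. Arnol'd, The cohomology ring of the colored braid group, \emph{Math. Notes} 5 (1969), 138--140.

\bibitem[Ar2]{Ar2} V.\,I. Arnol'd, On some topological invariants of algebraic functions, \emph{Trans. Moscow Math. Soc.} 21 (1970), 30--52.

\bibitem[Bo]{Bo} N. Borisov, Monomial stability of Frobenius images, arXiv:2503.04950.

\bibitem[Ch]{Ch} T. Church, Homological stability for configuration spaces of manifolds, \emph{Invent. Math.} 188 (2012), 465--504.

\bibitem[CEF]{CEF} T. Church, J.\,S. Ellenberg and B. Farb, FI-modules and stability for representations of symmetric groups, \emph{Duke Math. J.} 164 (2015), 1833--1910.

\bibitem[CF]{CF} T. Church and B. Farb, Representation theory and homological stability, \emph{Adv. Math.} 245 (2013), 250--314; arXiv:1008.1368.

\bibitem[Do]{Do} A. Dold, Decomposition theorems for $S(n)$-complexes, \emph{Ann. of Math.} 75 (1962), 8--16.

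\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[He]{He} D. Hemmer, Stable decompositions for some symmetric group characters arising in braid group cohomology, \emph{J. Combin. Theory Ser. A} 118 (2011), 1136--1139.

\bibitem[HR]{HR} P. Hersh and V. Reiner, Representation stability for cohomology of configuration spaces in $\mathbb{R}^d$, \emph{Int. Math. Res. Not.} (2017), 1433--1486.

\bibitem[HS]{HS} P. Hersh and S. Sundaram, Stability and ribbon bases for the rank-selected homology of geometric lattices, preprint (cited from memory).

\bibitem[LS]{LS} G.\,I. Lehrer and L. Solomon, On the action of the symmetric group on the cohomology of the complement of its reflecting hyperplanes, \emph{J. Algebra} 104 (1986), 410--424.

\bibitem[OS]{OS} P. Orlik and L. Solomon, Combinatorics and topology of complements of hyperplanes, \emph{Invent. Math.} 56 (1980), 167--189.

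\bibitem[Ra]{Ra} C. Raicu, Secant varieties of Segre--Veronese varieties, \emph{Algebra Number Theory} 6 (2012), 1817--1868.

\end{thebibliography}

\end{document}
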